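\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{cor}[theorem]{\sc Corollary}
\newtheorem{prop}[theorem]{\sc Proposition}
\newtheorem{remark}[theorem]{\sc Remark}

\def\PG{\mathrm{PG}}
\def\AG{\mathrm{AG}}
\def\F{\mathbb{F}}
\def\cA{\mathcal{A}}
\def\cS{\mathcal{S}}

\begin{document}

\title{Points of maximum degree over a subline, approximate sublines
and saturating sets of optimal order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The smallest size $\ell_q(r,R)$ of an $(R-1)$-saturating set in $\PG(r-1,q)$, or
equivalently the smallest length of a $q$-ary linear code of codimension $r$ and
covering radius $R$, is at least $(R/e)q^{(r-R)/R}$. It is proved that
$q^{(r-R)/R}$ is the true order of magnitude for every prime power $q$ and every
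$r\ge2R$. This removes the factor $(\ln q)^{1/R}$ from the bounds known for
arbitrary fields. For $r\ge3R-1$ the lower bound is attained up to an absolute
constant. Moreover, when the order of the field is a large $R$-th power, a point
of maximum degree over a subline yields an explicit construction for all $r>R$,
in which the leading constant $R(R+1)/2$ of Denaux is lowered to $2R-1$.

A.M.S. CLASSIFICATION: 51E20, 51E22, 94B75
\end{abstract}

\section{Introduction}\label{sec:intro}

Throughout, $q$ is a prime power and $r\ge R\ge2$ are integers. A set $\cS$ of
vectors is said to \textit{$R$-cover} a vector $x$ if $x$ is a linear combination
of at most $R$ elements of $\cS$. If $\cS$ $R$-covers all vectors of $\F_q^r$,
then its non-zero elements define an \textit{$(R-1)$-saturating set} of
$\PG(r-1,q)$, and they are the columns of a parity check matrix of a code of
codimension $r$ and covering radius at most $R$. The least size of such an $\cS$
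is the \textit{length function} $\ell_q(r,R)$. Background can be found in
\cite{CHLL,DGMP}. For subsets $A$, $B$ of a field and a scalar $y$, the symbols
$A-A$ and $B+yA$ have their usual elementwise meaning.

If $n=\ell_q(r,R)$, then $q^r\le\binom nRq^R\le(enq/R)^R$, whence
\begin{equation}\label{eq:lower}
  \ell_q(r,R)\ge\frac Re\,q^{(r-R)/R};
\end{equation}
see \cite{De} for a refinement and \cite{AMNT} for a generalisation. Whether
(\ref{eq:lower}) gives the true order of magnitude is an open problem, discussed
in \cite{DGMP,De}. The answer is positive if $R$ divides $r$, by a direct sum of
Hamming codes. If $q$ is an $R$-th power, it is positive up to a factor depending
on $R$ \cite{DGMP,De}. For arbitrary $q$, in particular for $q$ prime, the
published bounds exceed $q^{(r-R)/R}$ by a factor which is unbounded in $q$, at
best of order $(\ln q)^{1/R}$ \cite{Na,BDGMP,DMP23,DMP24}.

Lavrauw and Zanella
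\cite{LaZa} observed that, after field reduction, a subline seen from a point of large
degree opens up into a normal rational curve. In Section \ref{sec:2} the underlying linear independence is used
to construct saturating sets over fields whose order is an $R$-th power, within a
factor $2e+o(1)$ of (\ref{eq:lower}) (Theorem \ref{thm:sub}). Section \ref{sec:3}
provides approximate sublines, which exist in
every finite field, and derives from them an economical covering of $\AG(3,q)$ by
lines. In Section \ref{sec:4} such coverings are concatenated, giving the main
result: $\ell_q(r,R)\le192Rq^{(r-R)/R}$ for all $q$ and all $r\ge3R-1$ (Theorem
\ref{thm:main}). Section \ref{sec:5} extends the bound to all $r\ge2R$, with a
constant depending only on $R$ (Theorem \ref{thm:2R}), and states the consequence
for covering codes. For arbitrary $q$ the range $R<r<2R$, which includes the
projective plane, is not settled here.

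\section{Saturating sets from a point of maximum degree}\label{sec:2}

In this section $F=\F_q$ and $L=\F_{q^R}$. Let $b$ be the standard $q$-subline of
$\PG(1,q^R)$, and let $\Theta\notin b$ be the point with coordinates $1,\theta$.
The \textit{degree} of $\Theta$ over $b$ is $[\Theta:b]=[F(\theta):F]$. By
\cite[Theorem 3.3]{LaZa}, after field reduction each $R$-subspace through the
image of $\Theta$ meets the regulus of $b$ in a normal rational curve of order
$\min\{q,[\Theta:b]\}$. The proof there reduces this to the linear independence
of elements of the form $(\theta-a)^{-1}$, $a\in F$.

From now on $[\Theta:b]=R$, and $N\in F[X]$ is the monic minimal polynomial of
$\theta$. The spaces of polynomials of degree less than $R$, and at most $R$, are
denoted by $F[X]_{<R}$ and $F[X]_{\le R}$. The independence just mentioned is
needed in the following form.

\begin{lemma}\label{lem:nrc}
  The map $G\mapsto G(\theta)$ is an isomorphism of $F$-spaces from $F[X]_{<R}$
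  onto $L$. Equivalently, for any $R$ distinct elements $a$ of $F$, the elements
  $(\theta-a)^{-1}$ form an $F$-basis of $L$.
\end{lemma}
\begin{proof}
  The first assertion holds because $\deg N=R$. Let $P$ be the monic polynomial
  whose roots are the $R$ given elements. The polynomials $P_a=P/(X-a)$ form a
  basis of $F[X]_{<R}$, and $P_a(\theta)=P(\theta)(\theta-a)^{-1}$.
\end{proof}

For $a\in F$ define
\[
  u_a=(a-\theta,\ a^2-\theta^2,\ \ldots,\ a^R-\theta^R)\in L^R .
\]
These vectors represent the projection of the standard normal rational curve of
$\PG(R,q)$ from the point with parameter $\theta$ on its extension to
$\PG(R,q^R)$.

\begin{prop}\label{prop:basis}
  Let $\cA\subseteq F$, $|\cA|=2R-1$. There is a hyperplane $H$ of $L^R$ such that
  every $y\in L^R\setminus H$ can be written as $y=\sum_{a\in I}\lambda_au_a$,
  where $I\subseteq\cA$, $|I|=R$, and $(\lambda_a)_{a\in I}$ is an $F$-basis
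  of $L$.
\end{prop}
\begin{proof}
  Identify $y=(y_1,\ldots,y_R)$ with the $L$-linear form $\Lambda$ on
  $L[X]_{\le R}$ given by $\Lambda(1)=0$ and $\Lambda(X^j)=y_j$ for $j\ge1$. Then
  $u_a$ is the form $f\mapsto f(a)-f(\theta)$. Let $H$ be the hyperplane with
  equation $\Lambda(N)=0$, and fix $y\notin H$. The formula
  \[
    \omega(P,G)=P(\theta)\Lambda(G)-G(\theta)\Lambda(P)
  \]
  defines an alternating $F$-bilinear map from $F[X]_{\le R}\times F[X]_{\le R}$
  to $L$.

  For $P=\sum_{j=0}^Rp_jX^j$, let $M$ be the matrix of the map
  $G\mapsto\omega(P,G)$ from $F[X]_{<R}$ to $L$, with respect to the basis
  $1,X,\ldots,X^{R-1}$ and a fixed $F$-basis of $L$. The entries of $M$ are linear
  forms in $p_0,\ldots,p_R$, which are now regarded as indeterminates. Since
  $\omega$ is alternating, setting $p_R=0$ gives $M(p_0,\ldots,p_{R-1})^T=0$
  identically. Hence the form $\det M$, of degree $R$, is divisible by $p_R$.
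  Setting $p_R=1$ in $\det M$ therefore gives a polynomial $\Delta(P)$ of total
  degree at most $R-1$ in $p_0,\ldots,p_{R-1}$. As
  $\omega(N,G)=-\Lambda(N)G(\theta)$, Lemma \ref{lem:nrc} yields $\Delta(N)\ne0$.

  The elementary symmetric polynomials are algebraically independent and have
  degree one in each variable. So
  \[
    \Delta\Bigl(\prod_{i=1}^R(X-a_i)\Bigr)\prod_{i<j}(a_i-a_j)
  \]
  is a non-zero polynomial in $a_1,\ldots,a_R$, of degree at most $2R-2$ in each
  variable. Such a polynomial cannot vanish on all of $\cA^R$
  \cite[Lemma 2.1]{Al}. Thus there is an $R$-subset $I$ of $\cA$ such that
  $P=\prod_{a\in I}(X-a)$ satisfies $\Delta(P)\ne0$.

  The evaluations at the $R+1$ elements of $I\cup\{\theta\}$ form a basis of the
  dual of $L[X]_{\le R}$. Write
  $\Lambda(f)=\sum_{a\in I}\lambda_af(a)+\mu f(\theta)$. From $\Lambda(1)=0$ it
  follows that $\mu=-\sum\lambda_a$, that is, $y=\sum\lambda_au_a$. Taking $f=P$,
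  and then $f=P_a=P/(X-a)$, gives
  \[
    P_a(a)\lambda_a=\Lambda(P_a)-\frac{\Lambda(P)}{\theta-a}
    =\frac{\omega(P,P_a)}{P(\theta)} .
  \]
  The $P_a$ form a basis of $F[X]_{<R}$ and $\Delta(P)\ne0$, so the elements
  $\omega(P,P_a)$ form an $F$-basis of $L$. Since $P_a(a)\in F^*$, the same is
  true of the $\lambda_a$.
\end{proof}

Denaux \cite{De} constructed saturating sets in $\PG(r-1,q^R)$ with roughly
$\frac12R(R+1)q^{r-R}$ points, from subgeometries lying in $R$ subspaces through a
common axis. The idea of a common axis is taken from that paper. For $r=R+1$ the
constant $2R-1$ was already available, by combining the strong blocking sets of
\cite{DGMP} with the lines of \cite{FaSz}. The next theorem gives this constant
for every $r$.

\begin{theorem}\label{thm:sub}
  If $q\ge2R-1$ and $r>R$, then
  \[
    \ell_{q^R}(r,R)\le(2R-1)\,(q^{r-R}+q^{r-R-1}+\cdots+q)+R .
  \]
\end{theorem}
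\begin{proof}
  Take $\cA$ and $H$ as in Proposition \ref{prop:basis}. In $L^r=L^{r-R}\oplus L^R$
  consider
  \[
    \cS=\{(t,u_a)\mid t\in F^{r-R},\ a\in\cA\}.
  \]
  Let $(w,y)$ be a vector with $y\notin H$, and write
  $y=\sum_{a\in I}\lambda_au_a$ as in the proposition. Expanding each coordinate of
  $w$ in the basis $(\lambda_a)$ gives $t_a\in F^{r-R}$ with
  $w=\sum\lambda_at_a$. So $(w,y)=\sum_{a\in I}\lambda_a(t_a,u_a)$. The vectors not
  yet dealt with form a hyperplane of $L^r$, and therefore
  \[
    \ell_{q^R}(r,R)\le(2R-1)q^{r-R}+\ell_{q^R}(r-1,R).
  \]
  The claim follows by induction from $\ell_{q^R}(R,R)=R$.
\end{proof}

\begin{remark}\emph{
  For fixed $r$ and $R$, and $q\to\infty$, the bound in Theorem \ref{thm:sub}
  exceeds the lower bound (\ref{eq:lower}) for the field of order $q^R$ by a
  factor less than $2e+o(1)$. Hence, over these fields, (\ref{eq:lower}) also gives
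  the correct dependence on $R$, in every codimension.
}\end{remark}

\section{Approximate sublines and a covering of $\AG(3,q)$}\label{sec:3}

In the rest of the paper $F=\F_q$ is an arbitrary finite field, of characteristic
$p$. The proof of Theorem \ref{thm:sub} rests on writing the field as a sum of
multiples of a subfield. In the simplest case, $K+yK$ is the whole quadratic
extension of a field $K$ unless the point $(1,y)$ has degree one over the subline
defined by $K$. Similar behaviour will now be obtained without any subfield.

\begin{lemma}\label{lem:prog}
  For any real $x$ with $1\le x\le q$ there is a set $A_0\subseteq F$ such that
  $|A_0|\ge x$ and $|A_0-A_0|\le3x$.
\end{lemma}
\begin{proof}
  If $x=q$, take $A_0=F$. Otherwise let $p^j\le x<p^{j+1}$. Choose an additive
  subgroup $U$ of order $p^j$ and an element $g\notin U$, and set
  $n=\lceil x/p^j\rceil\le p$. The union $A_0$ of the cosets $U+ig$, $0\le i<n$,
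  has $np^j\ge x$ elements, and $|A_0-A_0|\le(2n-1)p^j<2x+p^j\le3x$.
\end{proof}

The averaging over $y$ in the next proof is a standard argument of sum-product
theory, see \cite{BKT}. Several multiples of additive subgroups are also used by
Giulietti \cite{Gi}, for saturating sets in planes of non-square order.

\begin{lemma}\label{lem:approx}
  Let $m$ be real, $1\le m\le q$. There are non-empty subsets $A$ and
  $B_1\subseteq B_2\subseteq\cdots$ of $F$, and sets
  $F^*=T_0\supseteq T_1\supseteq\cdots$, such that for all $k\ge1$ the following
  hold.
  \begin{itemize}
  \item[(i)] $|A|\le3m$ and $|B_k|\le6kq/m$.
  \item[(ii)] $|T_k|\le2^{-k}(q-1)$.
  \item[(iii)] $B_k+yA=F$ for every $y\in F^*\setminus T_k$.
  \end{itemize}
\end{lemma}
\begin{proof}
  If $m\le2$, take $A=\{0\}$, $B_k=F$ and $T_k=\emptyset$ for $k\ge1$. Assume
  $m>2$. Let $A_0$ and $B_0$ be given by Lemma \ref{lem:prog} for $x=m$ and
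  $x=2q/m$, respectively. Put $A=A_0-A_0$, $B=B_0-B_0$ and $n=|A_0||B_0|$. Then
  $|A|\le3m$, $|B|\le6q/m$ and $n\ge2q$.

  For $y\in F^*$ let $\nu(y)$ be the number of solutions of
  $\beta+y\alpha=\beta'+y\alpha'$ with $\alpha,\alpha'\in A_0$ and
  $\beta,\beta'\in B_0$. There are $n$ solutions with $\alpha=\alpha'$. Any other
  solution has $\beta\ne\beta'$ and determines $y$. As $|A_0|\le q$,
  \[
    \sum_{y\in F^*}\nu(y)=(q-1)n+n(|A_0|-1)(|B_0|-1)\le(q-1)n+(q-1)\frac{n^2}q .
  \]
  By the Cauchy-Schwarz inequality, $\nu(y)\ge n^2/|B_0+yA_0|$. So $\nu(y)-n^2/q$
  is non-negative for all $y\in F^*$, and it is at least $n^2/q$ on the set
  \[
    T=\{y\in F^*\mid |B_0+yA_0|\le q/2\}.
  \]
  It follows that $|T|\le(q-1)q/n\le(q-1)/2$. For $y\in F^*\setminus T$ the set
  $Z=B_0+yA_0$ meets each of its translates, whence $B+yA=Z-Z=F$. More generally,
  for $c\in F^*$ and $y\in F^*\setminus cT$,
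  \[
    cB+yA=c\,(B+c^{-1}yA)=F .
  \]

  For any $Y\subseteq F^*$, the average of $|Y\cap cT|$ over $c\in F^*$ equals
  $|Y||T|/(q-1)\le|Y|/2$. Hence $c_1,c_2,\ldots\in F^*$ can be chosen successively
  so that $T_k=T_{k-1}\cap c_kT$ satisfies \textit{(ii)}. The sets
  $B_k=c_1B\cup\cdots\cup c_kB$ then satisfy \textit{(i)} and \textit{(iii)}.
\end{proof}

Define the \textit{depth} $\delta(y)$ of $y\in F^*$ as the least $k\ge1$ such that
$y\notin T_k$. Elements of large depth play the part of the points of small
degree. The depth can be as large as $\log_2q$ or so, but it is bounded on
average:
\begin{equation}\label{eq:depth}
  \sum_{y\in F^*}\delta(y)=\sum_{k\ge0}|T_k|\le2(q-1).
\end{equation}
To cover all of $\AG(2,q)$ by means of Lemma \ref{lem:approx} one has to take $k$
equal to the largest depth, which costs a logarithmic factor. In three dimensions
only the average depth matters.

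\begin{prop}\label{prop:ag3}
  Let $m$ be real, $1\le m\le q$. There are sets $S,D\subseteq F^3$ with $0\in D$,
  $|S|\le24q^2/m$ and $|D|\le8m$, such that every vector of $F^3$ has the form
  $s+\mu d$ with $s\in S$, $d\in D$ and $\mu\in F^*$.
\end{prop}
\begin{proof}
  In the notation of Lemma \ref{lem:approx}, set
  \begin{align*}
    S&=\{(u,0,\beta),\ (0,u,\beta)\mid u\in F^*,\ \beta\in B_{\delta(u)}\}
       \cup\{(0,0,0)\},\\
    D&=\{(1,0,\alpha),\ (0,1,\alpha)\mid\alpha\in A\}\cup\{(0,0,1),\ (0,0,0)\}.
  \end{align*}
  Then $|D|\le6m+2\le8m$. By (\ref{eq:depth}),
  $|S|\le1+24q(q-1)/m\le24q^2/m$.

  Consider a vector $(u,v,w)$. If $uv=0$, then $S$ contains a vector with the same
  first two coordinates, and the difference is either zero or a non-zero multiple
  of $(0,0,1)$. Let $uv\ne0$. Both $S$ and $D$ are invariant under the exchange of
  the first two coordinates, so it may be assumed that $\delta(v)\le\delta(u)$.
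  Then $v\notin T_{\delta(u)}$, so $w=\beta+v\alpha$ for some
  $\beta\in B_{\delta(u)}$ and $\alpha\in A$. This gives
  \[
    (u,v,w)=(u,0,\beta)+v(0,1,\alpha).\qedhere
  \]
\end{proof}

\section{Saturating sets over arbitrary fields}\label{sec:4}

Bounds of order $q^{(r-R)/R}(\ln q)^{1/R}$, valid for arbitrary $q$, are proved in
\cite{BDGMP} for $R=2,3$, and in \cite{DMP23,DMP24} for any $R\ge3$ and
$r\equiv1\pmod R$. They are obtained by lifting small saturating sets of
low-dimensional spaces, and they inherit the logarithm from those sets. The
following theorem has no logarithmic factor and needs no congruence condition.

\begin{theorem}\label{thm:main}
  For every prime power $q$, every $R\ge2$ and every $r\ge3R-1$,
  \[
    \frac Re\,q^{(r-R)/R}\le\ell_q(r,R)\le192\,R\,q^{(r-R)/R}.
  \]
\end{theorem}
\begin{proof}
  Only the upper bound has to be proved. Put $\sigma=(r-R)/R$. For $0\le i\le R-1$
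  define
  \[
    E_i=\lceil i(\sigma-2)\rceil,\qquad\tau_i=E_i-i(\sigma-2)\in[0,1).
  \]
  The sequence $E_0=0,E_1,\ldots,E_{R-1}$ is non-decreasing. This is clear if
  $r\ge3R$. If $r=3R-1$, then $\sigma-2=-1/R$ and all its terms are zero. Set
  \[
    e_i=E_i-E_{i-1}\quad(1\le i\le R-1),\qquad e_R=r-3R+2-E_{R-1}.
  \]
  Since $r-3R=R(\sigma-2)$, these integers satisfy
  \begin{equation}\label{eq:exp}
    \tau_{i-1}+e_i+2-\tau_i=\sigma\quad(1\le i\le R-1),\qquad
    \tau_{R-1}+e_R=\sigma .
  \end{equation}
  In particular $e_R>0$. As $1+3(R-1)+e_1+\cdots+e_R=r$, there is a decomposition
  \[
    F^r=W_0\oplus U_1\oplus W_1\oplus U_2\oplus\cdots\oplus W_{R-1}\oplus U_R,
  \]
  where $W_0=F$, $W_i=F^3$ for $i\ge1$, and $U_i=F^{e_i}$.

  Let $D_0=\{0,1\}\subseteq W_0$. For $1\le i\le R-1$ let $S_i,D_i\subseteq W_i$ be
  the sets given by Proposition \ref{prop:ag3} for $m=q^{\tau_i}$. Define
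  \[
    \cS_i=D_{i-1}+U_i+S_i\quad(1\le i\le R-1),\qquad\cS_R=D_{R-1}+U_R .
  \]
  One has $|D_i|\le8q^{\tau_i}$ for all $i\ge0$, and $|S_i|\le24q^{2-\tau_i}$. So
  (\ref{eq:exp}) yields $|\cS_i|\le192q^\sigma$ for $1\le i\le R$.

  It remains to show that the union of the $\cS_i$ $R$-covers $F^r$. Say that a
  vector is of \textit{type $i$} if its components in the summands preceding
  $W_{i-1}$ vanish, and its component in $W_{i-1}$ is $\lambda d$ with
  $\lambda\in F^*$ and $d\in D_{i-1}$. Every vector is of type $1$. Let $x$ be of
  type $i<R$, and write its components in $W_{i-1}$, $U_i$, $W_i$ as $\lambda d$,
  $\lambda u$, $\lambda w$. By Proposition \ref{prop:ag3}, $w=s+\mu d'$ with
  $s\in S_i$, $d'\in D_i$ and $\mu\in F^*$. Then $d+u+s\in\cS_i$, and
  $x-\lambda(d+u+s)$ is of type $i+1$. Finally, a vector of type $R$ is a multiple
  of an element of $\cS_R$. Hence every vector is a linear combination of $R$
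  vectors, one from each $\cS_i$.
\end{proof}

\begin{remark}\label{rem:R2}\emph{
  In the proof, $|\cS_1|\le48q^\sigma$ and $|\cS_R|\le8q^\sigma$. Therefore
  $\ell_q(r,2)\le56q^{(r-2)/2}$ for all $q$ and all $r\ge5$. For example, let $S$
  and $D$ be the sets of Proposition \ref{prop:ag3} for $m=\sqrt q$. The non-zero
  vectors among
  \[
    (\varepsilon,s,0),\quad(0,d,z)\qquad
    (\varepsilon\in\{0,1\},\ s\in S,\ d\in D,\ z\in F)
  \]
  define a set of at most $56q^{3/2}$ points whose secants cover $\PG(4,q)$. The
  constants have not been optimised, and the gain over the logarithmic bounds is
  an asymptotic one.
}\end{remark}

\section{Codimension at least $2R$}\label{sec:5}

If $2R<r<3R-1$, there are too few coordinates for $R-1$ applications of
Proposition \ref{prop:ag3}. Instead, the vectors missed by a first construction
are confined to few hyperplanes of certain pencils, and these are covered by a
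smaller set.

\begin{lemma}\label{lem:pencil}
  Let $r>2R$, let $k\ge1$ be an integer, and let $T\subseteq F^*$ satisfy
  $|T|\le h$, where $h$ is real and $1\le h\le q$. Then there are a set
  $T'\subseteq F^*$ with $|T'|\le(R-1)2^{-k}q$, and a set of at most
  $18kR\,(hq^{r-R-1})^{1/R}$ vectors which $R$-covers every $x\in(F^*)^r$ such that
  \[
    x_2/x_1\in T,\qquad x_j/x_i\notin T'\quad\mbox{for all }i\ne j .
  \]
\end{lemma}
\begin{proof}
  Put $n=r-R-1\ge R$, $\eta=\log_qh\in[0,1]$ and $\sigma=(n+\eta)/R\ge1$. Divide
  the real interval $[-\eta,n]$ into $R$ consecutive intervals $J_1,\ldots,J_R$ of
  length $\sigma$. Note that $[-\eta,0]\subseteq J_1$. For $1\le j\le n$ let
  $\gamma_{ij}$ be the length of $J_i\cap[j-1,j]$. Then $\sum_j\gamma_{ij}$ equals
  $\sigma-\eta$ for $i=1$, and $\sigma$ for $i>1$.

  Sets $A_{ij}\subseteq F$ are defined as follows, starting with $A_{ij}=\{0\}$
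  whenever $\gamma_{ij}=0$. Since $\sigma\ge1$, for each $j$ there are only two
  possibilities.
  \begin{itemize}
  \item[a.] $\gamma_{ij}=1$ for one index $i$. Then set $A_{ij}=F$.
  \item[b.] $\gamma_{ij}$ and $\gamma_{i+1,j}$ are positive with sum $1$, for one
  index $i$. Then apply Lemma \ref{lem:approx} with $m=q^{\gamma_{i+1,j}}$, and set
  $A_{ij}=B_k$, $A_{i+1,j}=A$. Thus $|A_{ij}|\le6kq^{\gamma_{ij}}$ and
  $|A_{i+1,j}|\le3q^{\gamma_{i+1,j}}$.
  \end{itemize}
  Case b occurs at most once for each pair $(i,i+1)$. Let $T'$ be the union of the
  corresponding sets $T_k$, of which there are at most $R-1$.

  Write $F^r=F^2\oplus F^{R-1}\oplus F^n$, and let $f_2,\ldots,f_R$ be the standard
  basis of $F^{R-1}$. Define
  \begin{align*}
    \cS_1&=\{((1,t),0,a)\mid t\in T,\ a\in A_{11}\times\cdots\times A_{1n}\},\\
    \cS_i&=\{((0,0),f_i,a)\mid a\in A_{i1}\times\cdots\times A_{in}\}
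           \qquad(2\le i\le R).
  \end{align*}
  Each of these $R$ sets has at most $18kq^\sigma=18k(hq^n)^{1/R}$ elements.

  A vector as in the statement has the form
  \[
    x=((\lambda_1,\lambda_1t),(\lambda_2,\ldots,\lambda_R),w),
  \]
  with $t\in T$, all $\lambda_i\ne0$, and $\lambda_{i+1}/\lambda_i\notin T'$ for all
  $i<R$. By Lemma \ref{lem:approx} \textit{(iii)},
  $\lambda_1A_{1j}+\cdots+\lambda_RA_{Rj}=F$ for each $j$. Applying this to each
  coordinate of $w$ gives $s_i\in\cS_i$ with $x=\sum\lambda_is_i$.
\end{proof}

\begin{theorem}\label{thm:2R}
  For every $R\ge2$ there is a constant $c_R$ such that, for every prime power $q$
  and every $r\ge2R$,
  \[
    \ell_q(r,R)\le c_R\,q^{(r-R)/R}.
  \]
\end{theorem}
\begin{proof}
  The union of $R$ independent lines shows that $\ell_q(2R,R)\le R(q+1)\le2Rq$. By
  Theorem \ref{thm:main} it is enough to treat the values $2R<r<3R-1$.

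  Define sets $T^{(j)}\subseteq F^*$ with $|T^{(j)}|\le2^{-j}q$, starting from
  $T^{(0)}=F^*$. As long as $2^{-j}q\ge1$, apply Lemma \ref{lem:pencil} with
  $T=T^{(j)}$, $h=2^{-j}q$ and $k=j+R$, and put $T^{(j+1)}=T'$. The required bound
  on $|T^{(j+1)}|$ holds because $2(R-1)\le2^R$. The last set in this sequence is
  empty.

  For each ordered pair of distinct coordinates, fix a permutation of the
  coordinates which takes the first two to that pair. Let $\cS^{(j)}$ be the union
  of the $r(r-1)$ corresponding images of the covering set found at step $j$. Then
  $\cS^{(j)}$ $R$-covers every $x\in(F^*)^r$ for which some ratio of two distinct
  coordinates lies in $T^{(j)}$ and no such ratio lies in $T^{(j+1)}$. Every
  $x\in(F^*)^r$ has this property for some $j$, namely the largest $j$ such that
  $T^{(j)}$ contains one of its ratios.

  The remaining vectors lie in the $r$ coordinate hyperplanes. Therefore
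  \[
    \ell_q(r,R)\le r\,\ell_q(r-1,R)
      +18Rr^2\Bigl(\sum_{j\ge0}(j+R)2^{-j/R}\Bigr)q^{(r-R)/R}.
  \]
  The series converges and its sum depends only on $R$. Since $r<3R$, the theorem
  follows by induction on $r$.
\end{proof}

In \cite{DGMP}, for each $R$, families of codes are constructed which have length
$O(q^{(r-R)/R})$ in all residue classes of $r$ modulo $R$, and hence covering
density bounded independently of $q$. There $q$ ranges over the $R$-th powers.
This restriction can now be dropped.

\begin{cor}\label{cor:density}
  For every $R\ge2$, every prime power $q$ and every $r\ge2R$ there is a $q$-ary
  linear code of codimension $r$ whose Hamming balls of radius $R$ cover the
  space with density at most $(ec_R/R)^R$. For $r\ge3R-1$ the density can be taken
  to be at most $(192e)^R$.
\end{cor}
\begin{proof}
  For a code of length $n$ and codimension $r$ this density is at most
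  $q^{-r}\binom nRq^R\le(en/R)^Rq^{R-r}$. Take $n=\ell_q(r,R)$, and apply Theorems
  \ref{thm:2R} and \ref{thm:main}.
\end{proof}

\begin{remark}\emph{
  For $R=2$, Remark \ref{rem:R2} and the bound $\ell_q(4,2)\le2(q+1)$ show that
  $\ell_q(r,2)$ has order $q^{(r-2)/2}$, uniformly in $q$, for every $r\ge4$. The
  case $r=3$ is not reached. The smallest saturating sets known in planes of large
  prime order have size of order $\sqrt{q\ln q}$ \cite{Na}. More generally,
  Proposition \ref{prop:ag3} and Lemma \ref{lem:pencil} let one coordinate run over
  a constant fraction of the field, so they cannot give sets of size $o(q)$. For
  $R<r<2R$ the optimal order is obtained in this paper only over the fields of
  Theorem \ref{thm:sub}. For $2R<r<3R-1$ and arbitrary $q$ it has not been shown
  that the constant can be taken linear in $R$.
}\end{remark}

\end{document}
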